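\documentclass[11pt, a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym,theorem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}[section]

\newenvironment{proof}{\noindent\emph{Proof.}}{\hfill$\square$\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pg}{P^n_{g_0}}
\newcommand{\ve}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}

\title{Existence of solutions to the Loewner--Nirenberg problem for the $Q$-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that in every smooth bounded domain $\Omega\subset\R^4$ the problem
$$\Delta^2u=6e^{4u}\quad\text{in }\Omega,\qquad u+\log \mathrm{dist}(\cdot,\partial\Omega)\to0\quad\text{at }\partial\Omega,$$
has infinitely many solutions. Thus $\Omega$ carries complete conformal metrics with the $Q$-curvature of hyperbolic space. Earlier results of this kind were radial or perturbative. For even $n\ge4$ we also construct complete conformal metrics of constant negative $Q$-curvature on the complement in $S^n$ of any closed submanifold of dimension $k\equiv1\pmod 4$. It follows that on $S^4$ the singular $Q$-curvature problem is solvable along every closed submanifold of dimension $1$, $2$ or $3$.
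\end{abstract}

\section{Introduction to the problem}

Let $n=2m\ge4$ be even and let $g_0$ be the round metric of $S^n$. Let $\Sigma\subset S^n$ be a smooth closed embedded submanifold of dimension $1\le k\le n-1$, and let $d$ denote the distance from $\Sigma$. We are interested in the equation
\begin{equation}\label{main-eq}
\Pg u+(n-1)!=Qe^{nu}\quad\text{in }S^n\setminus\Sigma,
\end{equation}
where $Q$ is a constant, under the condition
\begin{equation}\label{asymp}
u=-\log d+o(1)\quad\text{as }d\to0.
\end{equation}
Here
$$\Pg:=\prod_{j=0}^{m-1}\big(-\Delta_{g_0}+j(n-1-j)\big).$$
Equation \eqref{main-eq} says that $e^{2u}g_0$ has constant $Q$-curvature (of the critical order $n$), and \eqref{asymp} makes this metric complete. If the same metric is written in stereographic coordinates as $e^{2v}|dx|^2$, the equation becomes $(-\Delta)^mv=Qe^{nv}$.

The basic example is $v(x',x'')=-\log|x''|$ on $\R^k\times(\R^{n-k}\setminus\{0\})$. It gives the product $\mathbb H^{k+1}\times S^{n-k-1}$, whose $Q$-curvature is
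\begin{equation}\label{Qnk}
Q_{n,k}:=2^{m-1}(m-1)!\prod_{j=1}^m(n-k-2j).
\end{equation}
Blowing up at a point of $\Sigma$ one sees that \eqref{main-eq}-\eqref{asymp} forces $Q=Q_{n,k}$. This number vanishes for even $k$, is negative for $k\equiv1$ and is positive for $k\equiv3 \pmod 4$. For instance $Q_{4,1}=-2$ and $Q_{4,3}=6$. In particular $\mathbb H^4$ has the same $Q$-curvature as $S^4$.

For the scalar curvature the corresponding question was answered by C. Loewner and L. Nirenberg, by P. Aviles and R. McOwen, and by R. Mazzeo and F. Pacard:

\medskip
\noindent\textbf{Theorem A (\cite{LN}, \cite{AM}, \cite{MP})}
\emph{In every dimension $n\ge3$ the manifold $S^n\setminus\Sigma$ has a complete conformal metric of constant scalar curvature, negative if $k>\frac{n-2}2$ and positive if $0<k\le\frac{n-2}{2}$.}
\medskip

A. Hyder and Y. Sire treated the fourth order $Q$-curvature above the critical dimension, where the nonlinearity is a power:

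\medskip
\noindent\textbf{Theorem B (\cite{HS})}
\emph{If $\Sigma$ is connected and $0<k<\frac{n-4}2$, then $S^n\setminus\Sigma$ has complete conformal metrics whose fourth order $Q$-curvature is a positive constant.}
\medskip

In the critical dimension much is known about isolated singularities, see e.g. \cite{FM}, \cite{HMM}, \cite{LLWY} and \cite{LiMa}. Less is known about the case of a domain, $k=n-1$. On balls, H.-Ch. Grunau, M. Ould Ahmedou and W. Reichel \cite{GOR} found a continuum of complete radial metrics with constant fourth order $Q$-curvature for $n\ge5$, and J. I. D\'iaz, M. Lazzo and P. G. Schmidt \cite{DLS} studied radial blow-up for polyharmonic equations. The closest result to ours is due to G. Li:

\medskip
\noindent\textbf{Theorem C (\cite{Li})}
\emph{An asymptotically hyperbolic metric on a four-manifold which is sufficiently close to a Poincar\'e--Einstein metric is conformal to infinitely many asymptotically hyperbolic metrics of constant $Q$-curvature.}
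\medskip

Among the smooth domains of $S^4$ only round balls have a complete conformal Einstein metric, and as far as we know existence in a general domain has remained open. Our main theorem settles this question. For a compact four-manifold $(M,g)$ with boundary we write $M^\circ$ for its interior, $d$ for the distance from $\partial M$, and
$$P_g=\Delta_g^2-\mathrm{div}_g\big(\tfrac23R_gg-2\mathrm{Ric}_g\big)\nabla,\qquad Q_g=\tfrac16\big(-\Delta_gR_g+R_g^2-3|\mathrm{Ric}_g|^2\big)$$
for the Paneitz operator and the $Q$-curvature. The problem then reads
\begin{equation}\label{LNQ}
P_gu+Q_g=6e^{4u}\quad\text{in }M^\circ,\qquad u=-\log d+o(1)\quad\text{as }d\to0.
\end{equation}

\begin{thm}\label{thm-1}
Let $M$ be the closure of a smooth bounded domain of $\R^4$, or of a smooth proper domain of $S^4$. More generally, let $(M,g)$ be any compact connected Einstein four-manifold with non-empty smooth boundary and $R_g\ge0$. Then \eqref{LNQ} has infinitely many solutions $u\in C^\infty(M^\circ)$. The metrics $e^{2u}g$ are complete, their sectional curvatures tend to $-1$ at $\partial M$, and they fall into infinitely many isometry classes.
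\end{thm}

No assumption is made on the topology of the domain or on the curvature of its boundary. The barriers of \cite{LN} are not available here, for lack of a maximum principle. Moreover the linearization of the equation at $\mathbb H^4$ is $(-\Delta-6)(-\Delta+4)$, which is indefinite and has $0$ in its continuous spectrum.

\medskip

We turn to negative $Q$-curvature, where all even dimensions can be treated.

\begin{thm}\label{thm-2}
Let $n\ge4$ be even and $k\equiv1\pmod4$. For every closed $k$-dimensional submanifold $\Sigma\subset S^n$ problem \eqref{main-eq}-\eqref{asymp} with $Q=Q_{n,k}$ has a solution $u\in C^\infty(S^n\setminus\Sigma)$. In particular, if $n\equiv2\pmod4$, every smooth proper domain of $S^n$ has a complete conformal metric with $Q$-curvature $-(n-1)!$.
\end{thm}

For even $k$ the equation is linear and is easily handled. In dimension four we therefore obtain a full counterpart of Theorem A.

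\begin{cor}\label{cor}
Let $\Sigma\subset S^4$ be a closed submanifold of dimension $1$, $2$ or $3$. Then $S^4\setminus\Sigma$ has a complete conformal metric, comparable to $d^{-2}g_0$, with constant $Q$-curvature $-2$, $0$ or $6$ respectively.
\end{cor}

Our starting point is the method by which A. Hyder \cite{Hyd}, building on \cite{CC}, \cite{WY} and \cite{HM}, constructed incomplete metrics of finite volume on $\R^n$. There the solution is split as $-p+\alpha u_0+w$. The polynomial $p$ is annihilated by the operator, so it enters the equation only through a rapidly decaying weight $e^{-np}$. The function $u_0$ carries the logarithmic singularity, and is chosen so accurately that its error extends across the North pole. The remainder $w$ is found by minimization on $S^n$, using Beckner's inequality.

To prove Theorem \ref{thm-2} we carry out the last two steps with the North pole replaced by $\Sigma$. To prove Theorem \ref{thm-1} we use the same splitting with $p$ replaced by $\phi/\ve$, where $\phi$ is a positive solution of $P_g\phi=0$ vanishing on $\partial M$. The weight $e^{-4\phi/\ve}$ confines the nonlinearity to a thin layer along the boundary. In this case $w$ is not a minimizer. We find it by a perturbation argument in weighted spaces, in the spirit of \cite{MP}. The main new estimate is Lemma \ref{mult}, which is proved with a multiplier of Rellich--Morawetz type.

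We do not treat the case $k\equiv3\pmod4$ in dimension $n\ge6$, nor four-manifolds that violate the hypotheses of Theorem \ref{thm-gen} below.

\section{Proof of Theorem \ref{thm-1}}

We shall deduce Theorem \ref{thm-1} from a result whose hypotheses are conformally invariant.

\begin{thm}\label{thm-gen}
Let $(M,g)$ be a compact connected Riemannian four-manifold with non-empty smooth boundary. Assume that
\begin{itemize}
\item[(a)] there is $\phi\in C^\infty(M)$ with $P_g\phi=0$ and $\phi>0$ in $M^\circ$, and with $\phi=0$, $\nabla\phi\ne0$ on $\partial M$;
\item[(b)] the only $\zeta\in H^2_0(M)$ with $P_g\zeta=0$ in $M^\circ$ is $\zeta=0$.
\end{itemize}
Then for every sufficiently small $\ve>0$ problem \eqref{LNQ} has a solution $u_\ve\in C^\infty(M^\circ)$ such that
\begin{equation}\label{shape}
\Big|u_\ve+\frac\phi\ve-\log\Big(\frac1\phi+\frac1\ve\Big)\Big|\le C\quad\text{in }M^\circ,
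\end{equation}
with $C$ independent of $\ve$.
\end{thm}

Let us see how this implies Theorem \ref{thm-1}. For an Einstein metric one has $P_g=-\Delta_g(-\Delta_g+R_g/6)$. Since $R_g\ge0$, the solution of
$$-\Delta_g\phi+\frac{R_g}6\phi=1\quad\text{in }M^\circ,\qquad\phi=0\quad\text{on }\partial M,$$
satisfies (a), by the maximum principle and Hopf's lemma. If $\zeta$ is as in (b), then $\int_M\big((\Delta_g\zeta)^2+\frac{R_g}6|\nabla\zeta|^2\big)dV_g=0$, so that $\zeta=0$. Hence Theorem \ref{thm-gen} applies.

Completeness is clear from \eqref{LNQ}. Take $x_i\to\partial M$ and set $r_i=d(x_i)$. In suitable normal coordinates at $x_i$ the functions $u_\ve(r_iy)+\log r_i$ converge to $-\log(1+y_4)$ uniformly for $|y|\le\frac12$. By elliptic estimates they converge in $C^2$ near $0$. Thus the sectional curvatures tend to $-1$, and each of the metrics has bounded scalar curvature. On the other hand \eqref{shape} and the equation give $\ve u_\ve\to-\phi$ in $C^2_{loc}(M^\circ)$ as $\ve\to0$. At an interior point where $\nabla\phi\neq0$ the scalar curvature
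$$e^{-2u_\ve}\big(R_g-6\Delta_gu_\ve-6|\nabla u_\ve|^2\big)$$
therefore tends to $-\infty$. So its infimum takes infinitely many values, and Theorem \ref{thm-1} follows.

\medskip

To prove Theorem \ref{thm-gen} we first normalize the metric. Choose $\omega\in C^\infty(M)$ with $e^\omega=|\nabla\phi|_g$ near $\partial M$, and set $\hat g=e^{2\omega}g$. Since $P_{\hat g}=e^{-4\omega}P_g$, conditions (a) and (b) hold for $\hat g$. If $\hat u$ solves \eqref{LNQ} for $\hat g$, then $\hat u+\omega$ solves it for $g$. We may thus assume that $|\nabla\phi|_g=1$ near $\partial M$. From now on we write
$$s:=\phi.$$
In a collar $[0,s_0)\times\partial M$ we then have $s=d$ and $g=ds^2+h_s$. The symbol $\|\cdot\|$ stands for the $L^2$ norm, and constants do not depend on $\ve\in(0,1)$.

\begin{defn}
Fix a finite set $\mathcal Z$ which generates, over $C^\infty(M)$, the smooth vector fields tangent to $\partial M$. A family of functions $a_\ve$ is \emph{tame} if, for every $j\ge0$ and $Z_1,\dots,Z_j\in\mathcal Z$, the functions $Z_1\cdots Z_ja_\ve$ are bounded uniformly in $\ve$. We denote by $\HH$ the completion of $C_c^\infty(M^\circ)$ in the norm
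$$\|v\|_\HH:=\sum_{j=0}^3\ \sum_{Z_1,\dots,Z_j\in\mathcal Z}\|s^{-1/2}Z_1\cdots Z_jv\|.$$
\end{defn}

Up to equivalence of norms, $\HH$ is the Sobolev space $H^3$ of a metric with cylindrical end $s^{-2}ds^2+h_0$. As the dimension is four,
\begin{equation}\label{algebra}
\|v\|_{C^0(M^\circ)}\le C\|v\|_\HH,\qquad\|v_1v_2\|_\HH\le C\|v_1\|_\HH\|v_2\|_\HH.
\end{equation}
Multiplication by a tame family is uniformly bounded on $\HH$, and $s^{1/2}$ both is tame and belongs to $\HH$. Since $Zs/s\in C^\infty(M)$ for $Z\in\mathcal Z$, the family $F(s/\ve)$ is tame whenever all the functions $(t\partial_t)^jF$ are bounded on $(0,\infty)$.

The shape of the boundary layer is given by the next lemma, which is proved in the appendix.

\begin{lem}\label{profile}
There exists a decreasing solution $U\in C^\infty(0,\infty)$ of $U''''=6e^{4U}$ such that $U(t)+\log t\to0$ as $t\to0$, $U(t)+t$ has a finite limit as $t\to\infty$, and
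\begin{equation}\label{Uder}
|U^{(i)}(t)|\le C_it^{-i}e^{-t}\quad\text{for }t>0,\ i\ge2.
\end{equation}
\end{lem}

We define the approximate solution and its error by
$$u_{0}:=U(s/\ve)-\log\ve,\qquad f_\ve:=P_gu_0+Q_g-6e^{4u_0}.$$
The linearized operator is $L_\ve:=P_g-V_\ve$, where
$$V_\ve:=24e^{4u_0}=s^{-4}q(s/\ve),\qquad q(t):=4t^4U''''(t).$$
The potential $V_\ve$ is a decreasing function of $s$, and \eqref{Uder} gives
\begin{equation}\label{q}
|(t\partial_t)^jq(t)|\le C_je^{-t}\quad\text{for }t>0,\ j\ge0.
\end{equation}

\begin{lem}\label{error}
We have $\|s^{7/2}f_\ve\|_\HH\le C$.
\end{lem}
\begin{proof}
By the chain rule there are $a_2,a_3\in C^\infty(M)$ such that for every smooth $F$
$$P_g(F(s))=|\nabla s|^4F''''(s)+a_3F'''(s)+a_2F''(s)+(P_gs)F'(s).$$
The last term vanishes by (a). Hence, with $t=s/\ve$,
$$s^3f_\ve=s^3Q_g+\frac{|\nabla s|^4-1}{s}\,t^4U''''(t)+a_3\,t^3U'''(t)+sa_2\,t^2U''(t).$$
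By \eqref{Uder} this family is tame, and it remains to multiply it by $s^{1/2}\in\HH$.
\end{proof}

\begin{prop}\label{inverse}
For small $\ve$ there are linear operators $G_\ve:\HH\to\HH$, bounded uniformly in $\ve$, such that for every $h\in\HH$
$$L_\ve\big(s^{1/2}G_\ve h\big)=s^{-7/2}h\quad\text{in the sense of distributions in }M^\circ.$$
\end{prop}

We postpone the proof of this proposition and complete the construction.

\medskip
\noindent\emph{Proof of Theorem \ref{thm-gen}.}
The function $u=u_0+w$ solves the equation in \eqref{LNQ} if and only if
$$L_\ve w=-f_\ve+\tfrac14V_\ve\big(e^{4w}-1-4w\big).$$
Writing $w=s^{1/2}v$, it suffices to find $v\in\HH$ with
\begin{equation}\label{fixed}
v=G_\ve\big(-s^{7/2}f_\ve+N_\ve(v)\big),
\end{equation}
where
$$N_\ve(v):=s^{1/2}q(s/\ve)\sum_{j\ge2}\frac{4^{j-1}}{j!}\,v^2(s^{1/2}v)^{j-2}.$$
By Lemma \ref{error} and Proposition \ref{inverse} there is $A>0$ such that $\|G_\ve(s^{7/2}f_\ve)\|_\HH\le A$ for all small $\ve$. By \eqref{algebra} the series defines a Lipschitz map from the ball $\mathcal B=\{\|v\|_\HH\le2A\}$ to $\HH$, which vanishes at $0$ and does not depend on $\ve$. The factor in front of the series equals $\ve^{1/2}(s/\ve)^{1/2}q(s/\ve)$, which by \eqref{q} is $\ve^{1/2}$ times a tame family. Thus the Lipschitz constant of $N_\ve$ on $\mathcal B$ is at most $C\ve^{1/2}$. For small $\ve$ the right-hand side of \eqref{fixed} is therefore a contraction of $\mathcal B$.

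Let $v$ be its fixed point and set $u_\ve:=u_0+s^{1/2}v$. This is a continuous distributional solution in $M^\circ$, hence a smooth one. By \eqref{algebra} we have $|u_\ve-u_0|\le Cs^{1/2}$. Lemma \ref{profile} shows that $u_0+\log s\to0$ at $\partial M$, and that $U(t)+t-\log(1+1/t)$ is bounded on $(0,\infty)$. This gives the boundary condition and \eqref{shape}.
\hfill$\square$
\medskip

Proposition \ref{inverse} will be obtained by duality from an a priori estimate. Near the boundary $V_\ve\sim24s^{-4}$ is not a small perturbation of $P_g$, and we use its monotonicity instead.

\begin{lem}\label{mult}
Let $V\in C^1(0,\infty)$ satisfy $V'\le0$, and let $\mu\ge0$. Then for every $z\in C_c^\infty(0,\infty)$
$$\|s^{-3}z\|\le\frac{16}{15}\,\big\|s\big(z''''-2\mu z''+\mu^2z-Vz\big)\big\|,$$
the norms being those of $L^2((0,\infty),ds)$.
\end{lem}
\begin{proof}
Let $E:=z''''-2\mu z''+\mu^2z-Vz$. We multiply $E$ by
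$$Tz:=-\frac{z'}{s}+\frac{z}{2s^2}$$
and integrate term by term. Since $z\,Tz=-\frac12(z^2/s)'$, we have
$$\int_0^\infty(\mu^2-V)z\,Tz\,ds=-\frac12\int_0^\infty V'\,\frac{z^2}s\,ds\ge0.$$
Integration by parts and Hardy's inequality $\int s^{-2}z'^2\,ds\ge\frac94\int s^{-4}z^2\,ds$ give
$$-2\int_0^\infty z''\,Tz\,ds=\int_0^\infty\Big(\frac{2z'^2}{s^2}-\frac{3z^2}{s^4}\Big)ds\ge0.$$
For the leading term write $z=s^{5/2}y(\tau)$ with $\tau=\log s$, and let $D=d/d\tau$. Then
$$z''''=s^{-3/2}\Big(D^4+4D^3+\frac72D^2-D-\frac{15}{16}\Big)y,\qquad Tz=-s^{1/2}(D+2)y.$$
Consequently
$$\int_0^\infty z''''\,Tz\,ds=\int_\R\Big(2(D^2y)^2+8(Dy)^2+\frac{15}8y^2\Big)d\tau,$$
while
$$\|s^{-1}Tz\|^2=\int_\R\big((Dy)^2+4y^2\big)d\tau\ge4\|s^{-3}z\|^2.$$
Adding the three contributions we obtain
$$\frac{15}{32}\|s^{-1}Tz\|^2\le\int_0^\infty E\,Tz\,ds\le\|sE\|\,\|s^{-1}Tz\|,$$
and the claim follows.
\end{proof}

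Let $Y$ be the Hilbert space obtained by completing $C_c^\infty(M^\circ)$ in the norm
$$\|\zeta\|_Y^2:=\sum_{j=0}^4\|s^{j-3}\nabla^j\zeta\|^2.$$
It is contained in $H^2_0(M)$, and $\|sL_\ve\zeta\|\le C\|\zeta\|_Y$ because $q$ is bounded. The opposite inequality also holds.

\begin{lem}\label{apriori}
For small $\ve$ we have $\|\zeta\|_Y\le C\|sL_\ve\zeta\|$ for all $\zeta\in Y$.
\end{lem}
\begin{proof}
It is enough to consider $\zeta\in C_c^\infty(M^\circ)$. Cover $M^\circ$ by balls $B$ of radius $r$ comparable to $s|_B$, such that the doubled balls lie in $M^\circ$, have bounded overlap and satisfy $s\ge r/C$. On each of them the interior estimate reads
$$\sum_{j=0}^4r^j\|\nabla^j\zeta\|_{L^2(B)}\le C\big(r^4\|P_g\zeta\|_{L^2(2B)}+\|\zeta\|_{L^2(2B)}\big).$$
Dividing by $r^3$, squaring, summing and using $0\le V_\ve\le Cs^{-4}$, we get
\begin{equation}\label{whitney}
\|\zeta\|_Y\le C\big(\|sL_\ve\zeta\|+\|s^{-3}\zeta\|\big).
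\end{equation}

Suppose first that $\zeta$ is supported in $\{s<\delta\}$ with $\delta<\min\{s_0,1\}$, and set $\Delta_0:=\partial_s^2+\Delta_{h_0}$. We expand $\zeta$ in eigenfunctions of $-\Delta_{h_0}$ and apply Lemma \ref{mult} to each coefficient, with $\mu$ the eigenvalue. Since $dV_g$ is comparable to $ds\,dV_{h_0}$, this yields
$$\|s^{-3}\zeta\|\le C\|s(\Delta_0^2-V_\ve)\zeta\|.$$
The principal symbols of $P_g$ and $\Delta_0^2$ agree at $s=0$, so that
$$|(P_g-\Delta_0^2)\zeta|\le C\Big(s|\nabla^4\zeta|+\sum_{j=0}^3|\nabla^j\zeta|\Big),\qquad\|s(P_g-\Delta_0^2)\zeta\|\le C\delta\|\zeta\|_Y.$$
Inserting these bounds in \eqref{whitney} and fixing $\delta$ small, independently of $\ve$, we obtain the lemma for such $\zeta$.

For general $\zeta$ we apply this to $\chi\zeta$, where $\chi$ is a fixed cut-off function supported in $\{s<\delta\}$ and equal to $1$ on $\{s\le\delta/2\}$. The commutator $[L_\ve,\chi]=[P_g,\chi]$ has order three and is supported in $M':=\{s\ge\delta/2\}$. Using \eqref{whitney} once more we find
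\begin{equation}\label{semi}
\|\zeta\|_Y\le C\big(\|sL_\ve\zeta\|+\|\zeta\|_{H^3(M')}\big).
\end{equation}

If the lemma were false, there would be $\ve_i\to0$ and $\zeta_i$ with $\|\zeta_i\|_Y=1$ and $\|sL_{\ve_i}\zeta_i\|\to0$. A subsequence converges to some $\zeta$, weakly in $Y$ and strongly in $H^3(M')$. By \eqref{semi} we have $\zeta\ne0$. By \eqref{q} the potentials $V_{\ve_i}$ tend to $0$ locally uniformly in $M^\circ$, so $P_g\zeta=0$. This contradicts (b).
\end{proof}

\noindent\emph{Proof of Proposition \ref{inverse}.}
By density it suffices to define and estimate $G_\ve$ on $C_c^\infty(M^\circ)$. Take $h$ in this space and set $f:=s^{-7/2}h$. By Lemma \ref{apriori} the form
$$B(\zeta,\eta):=\int_Ms^2L_\ve\zeta\,L_\ve\eta\,dV_g$$
is bounded and coercive on $Y$, uniformly in $\ve$. Moreover $|\int_Mf\eta\,dV_g|\le\|s^3f\|\,\|\eta\|_Y$. Hence there is a unique $\zeta\in Y$ with
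$$B(\zeta,\eta)=\int_Mf\eta\,dV_g\quad\text{for all }\eta\in Y,$$
and $\|\zeta\|_Y\le C\|s^3f\|\le C\|h\|_\HH$. Since $L_\ve$ is formally self-adjoint, $w:=s^2L_\ve\zeta$ solves $L_\ve w=f$. We set $G_\ve h:=s^{-1/2}w$.

We claim that
\begin{equation}\label{tang}
\|Z_1\cdots Z_j\zeta\|_Y\le C\|h\|_\HH\quad\text{for }j\le3,\ Z_1,\dots,Z_j\in\mathcal Z.
\end{equation}
For $t=(t_1,\dots,t_j)$ near $0$ let $\Phi_t:=\exp(t_jZ_j)\circ\dots\circ\exp(t_1Z_1)$. These are diffeomorphisms of $M$, and $(s\circ\Phi_t)/s$ is positive and smooth in $(t,x)$ up to the boundary. In particular composition with $\Phi_t$ is an isomorphism of $Y$. Define
$$B_t(\eta_1,\eta_2):=B(\eta_1\circ\Phi_t^{-1},\eta_2\circ\Phi_t^{-1}).$$
After a change of variables we can write
$$B_t(\eta_1,\eta_2)=\sum_{a,b=0}^4\int_Mc^{\,t}_{ab}\big(s^{a-3}\nabla^a\eta_1,\,s^{b-3}\nabla^b\eta_2\big)dV_g.$$
The tensors $c^{\,t}_{ab}$ are polynomials in $q((s\circ\Phi_t)/\ve)$, whose coefficients are smooth in $(t,x)$ up to the boundary and independent of $\ve$. By \eqref{q} all their $t$-derivatives are uniformly bounded. So $t\mapsto B_t$ is a smooth family of operators $Y\to Y^*$, with derivatives bounded uniformly in $\ve$, and $B_0^{-1}$ is uniformly bounded. If $J_t$ denotes the Jacobian of $\Phi_t$, we have
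$$B_t(\zeta\circ\Phi_t,\eta)=\int_M(f\circ\Phi_t)\,J_t\,\eta\,dV_g\quad\text{for all }\eta\in Y.$$
The right-hand side is a smooth function of $t$ with values in $Y^*$, and its derivatives of order at most three at $t=0$ are bounded by $C\|h\|_\HH$. Applying $B_t^{-1}$ we see that the same is true of $t\mapsto\zeta\circ\Phi_t\in Y$. Taking the derivative $\partial_{t_1}\cdots\partial_{t_j}$ at $t=0$ gives \eqref{tang}.

Finally, $s^{-1}w=sL_\ve\zeta$ is, in local coordinates, a combination with tame coefficients of the functions $s^{|\alpha|-3}\partial^\alpha\zeta$, $|\alpha|\le4$. The commutator of such an operator with $Z\in\mathcal Z$ is an operator of the same kind. Hence \eqref{tang} implies $\|Z_1\cdots Z_j(s^{-1}w)\|\le C\|h\|_\HH$ for $j\le3$. As $Zs/s$ is smooth, this is equivalent to $\|s^{-1/2}w\|_\HH\le C\|h\|_\HH$.
\hfill$\square$

\section{Proof of Theorem \ref{thm-2} and Corollary \ref{cor}}

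Throughout this section $Q=Q_{n,k}$ and $N=n-k$. As in \cite{Hyd}, we begin with a function which carries the singularity and whose error extends to the whole sphere.

\begin{lem}\label{u_0}
For every $1\le k\le n-1$ there exists $u_0\in C^\infty(S^n\setminus\Sigma)$ satisfying \eqref{asymp} such that
$$f:=\Pg u_0+(n-1)!-Qe^{nu_0}$$
extends from $S^n\setminus\Sigma$ to a continuous function on $S^n$.
\end{lem}
\begin{proof}
Let $\Theta$ be the unit normal bundle of $\Sigma$. The exponential map identifies a punctured tubular neighbourhood of $\Sigma$ with $(0,r_0)\times\Theta$, where the first variable is $r=d$. Let $D=r\partial_r$ and let $\Delta_\theta$ be the Laplacian along the fibres of $\Theta$ (it is zero if $N=1$). In Fermi coordinates one finds
$$r^2\Delta_{g_0}=D(D+N-2)+\Delta_\theta+r\mathcal E_1,$$
and therefore
$$r^n\Pg=I+r\mathcal E_2,\qquad I:=\prod_{i=0}^{m-1}\big(-\Delta_\theta-(D-2i)(D-2i+N-2)\big).$$
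Here $\mathcal E_1,\mathcal E_2$ are polynomials in $D$ and in vector fields on $\Theta$, with coefficients smooth on $[0,r_0)\times\Theta$. By \eqref{Qnk} we have $I(-\log r)=Q$.

Let $\mathcal P$ be the space of polynomials in $\log r$ with coefficients in $C^\infty(\Theta)$. We claim that $I-nQ$ maps $r^j\mathcal P$ onto itself for every $j\geq1$. On the eigenspace of $-\Delta_\theta$ with eigenvalue $\mu$ it acts as
$$r^jp\mapsto r^j\iota_\mu(j+D)p,\qquad\iota_\mu(\lambda):=\prod_{i=0}^{m-1}\big(\mu-(\lambda-2i)(\lambda-2i+N-2)\big)-nQ.$$
A non-zero constant coefficient operator in the variable $\log r$ is surjective on polynomials. For all but finitely many $\mu$ we have $\iota_\mu(j)\ge1$. For these $\mu$ the operator is invertible on polynomials of any given degree, and the norm of the inverse grows at most polynomially in $\mu$. Summing over the eigenspaces thus preserves smoothness on $\Theta$, which proves the claim.

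For a finite sum $v\in r\mathcal P+r^2\mathcal P+\cdots$ put
$$\mathcal F(v):=r^n\big(\Pg(-\log r+v)+(n-1)!\big)-Qe^{nv}.$$
By Taylor's formula $\mathcal F(v)$ has an asymptotic expansion $\sum_{i\ge1}r^ip_i$ with $p_i\in\mathcal P$. Adding $r^jp$ to $v$, with $p\in\mathcal P$, leaves the terms with $i<j$ unchanged and adds $(I-nQ)(r^jp)$ to the $j$-th term. By the claim we can cancel the terms $i=1,\dots,n$ one after the other, and we arrive at $\mathcal F(v)=O(r^{n+1/2})$. Any $u_0\in C^\infty(S^n\setminus\Sigma)$ which equals $-\log r+v$ near $\Sigma$ then satisfies \eqref{asymp} and has $f=O(r^{1/2})$.
\end{proof}

We write $\overline w$ for the average of $w$ on $S^n$. The operator $\Pg$ is elliptic and non-negative, and its kernel consists of the constants. Hence $\|(\Pg)^{1/2}w\|$ is equivalent to $\|w-\overline w\|_{H^m(S^n)}$. The exponential term is controlled by the following inequality, whose sharp constant we shall not need.

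\begin{thm}[\cite{Bec}]\label{bec}
All $w\in H^m(S^n)$ satisfy
$$\log\Big(\frac1{|S^n|}\int_{S^n}e^{w-\overline w}dV_0\Big)\le\frac{1}{2\,n!\,|S^n|}\|(\Pg)^{1/2}w\|^2.$$
\end{thm}

\noindent\emph{Proof of Theorem \ref{thm-2}.}
Let $u_0$ and $f$ be given by Lemma \ref{u_0}. Since $Q<0$, the weight $K:=-Qe^{nu_0}$ is positive and comparable to $d^{-n}$. Set
$$\Psi(t):=\frac{e^{nt}-1-nt}{n}\ge\max\{0,|t|-1\},$$
and define $J:H^m(S^n)\to\R\cup\{+\infty\}$ by
$$J(w):=\frac12\|(\Pg)^{1/2}w\|^2+\int_{S^n}fw\,dV_0+\int_{S^n}K\Psi(w)\,dV_0.$$
As $K$ is not integrable, there is a compact set $E\subset S^n\setminus\Sigma$ with $\int_EK\,dV_0\ge\|f\|_{L^1}+1$. Then
\begin{align*}
\int_{S^n}\big(fw+K\Psi(w)\big)dV_0
&\ge-\|f\|_{L^1}|\overline w|-C\|w-\overline w\|+\int_EK\big(|\overline w|-|w-\overline w|-1\big)dV_0\\
&\ge|\overline w|-C\|w-\overline w\|-C.
\end{align*}
Thus $J(w)\ge c\|w-\overline w\|_{H^m}^2+|\overline w|-C$ for some $c>0$. Moreover $J(0)=0$, and $J$ is weakly lower semicontinuous by Rellich's theorem and Fatou's lemma. So $J$ has a minimizer $w$, and
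\begin{equation}\label{finite}
\int_{S^n}K\Psi(w)\,dV_0<\infty.
\end{equation}
By Theorem \ref{bec} we have $e^w\in L^p(S^n)$ for all $p<\infty$. Taking variations in $C_c^\infty(S^n\setminus\Sigma)$ we obtain
\begin{equation}\label{EL}
\Pg w=-f-K(e^{nw}-1)\quad\text{in }S^n\setminus\Sigma.
\end{equation}
Elliptic regularity gives $w\in C^\infty(S^n\setminus\Sigma)$, and $u:=u_0+w$ solves \eqref{main-eq}.

We still have to show that $w\to0$ at $\Sigma$. Take points $x_i\notin\Sigma$ with $r_i:=d(x_i)/2\to0$, and set
$$w_i(y):=w(\exp_{x_i}(r_iy)),\qquad y\in B_1\subset\R^n.$$
On $B_{r_i}(x_i)$ the function $r_i^nK$ lies between two positive constants. Since $n=2m$, scaling and \eqref{finite} give
$$\int_{B_1}\big(|\nabla^mw_i|^2+\Psi(w_i)\big)dy\le C\|w\|^2_{H^m(B_{r_i}(x_i))}+C\int_{B_{r_i}(x_i)}K\Psi(w)\,dV_0\to0.$$
For every $\delta>0$ we have $|t|\le\delta+C_\delta\Psi(t)$. Hence $w_i\to0$ in $L^1(B_1)$, and by interpolation in $H^m(B_1)$. We multiply $w_i$ by a cut-off function, pull the product back to $S^n$ by stereographic projection, and apply Theorem \ref{bec} to $2n$ times the resulting function. This shows that $e^{nw_i}$ is bounded in $L^2(B_{1/2})$.

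By \eqref{EL} the functions $w_i$ thus solve equations of order $n$ whose coefficients converge smoothly to those of $(-\Delta)^m$, and whose right-hand sides are bounded in $L^2(B_{1/2})$. So $(w_i)$ is bounded in $H^n(B_{1/4})$, which embeds compactly in $C^0(\overline{B_{1/4}})$. We conclude that $w(x_i)=w_i(0)\to0$, and \eqref{asymp} follows.

For the last assertion take $\Sigma$ to be the boundary of the domain, and note that $Q_{n,n-1}=(-1)^m(n-1)!$.
\hfill$\square$

\medskip
\noindent\emph{Proof of Corollary \ref{cor}.}
The case $k=1$ is contained in Theorem \ref{thm-2}. For $k=3$ we apply Theorem \ref{thm-1} to the closure of each component of $S^4\setminus\Sigma$.

Let $k=2$, so that $Q=0$. Take $u_0$ and $f$ from Lemma \ref{u_0}, and let $\sigma$ be the multiple of the area measure of $\Sigma$ with total mass $\int_{S^4}f\,dV_0$. The Green function of $P^4_{g_0}$ is $-\frac1{8\pi^2}\log|x-y|$, where $|x-y|$ is the distance in $\R^5$. Therefore
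$$w(x):=\frac1{8\pi^2}\int_{S^4}\log|x-y|\,\big(f(y)\,dV_0(y)-d\sigma(y)\big)$$
solves $P^4_{g_0}w=-f$ in $S^4\setminus\Sigma$, and is smooth there. It is bounded, because $\log|x-\cdot|$ is integrable on $\Sigma$ and on $S^4$ uniformly in $x$. The metric $e^{2(u_0+w)}g_0$ has the required properties.
\hfill$\square$

\appendix
\section{Appendix}

\noindent\emph{Proof of Lemma \ref{profile}.}
For large $t_1$ the contraction principle gives a bounded continuous solution of
$$\rho(t)=\int_t^\infty(\tau-t)^3e^{-4\tau+4\rho(\tau)}d\tau,\qquad t\ge t_1.$$
The function $\rho$ and all its derivatives are $O(e^{-4t})$, and $U:=-t+\rho$ solves $U''''=6e^{4U}$. Continue $U$ to its maximal interval of existence $(t_0,\infty)$, where $t_0\ge-\infty$. The integral equation remains valid on this interval, so $U'\le-1$. It follows that $U\to+\infty$ as $t\downarrow t_0$. This is clear if $t_0=-\infty$. If $t_0$ were finite and $U$ bounded near $t_0$, then $U''''$ would be bounded there and the solution could be continued.

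Multiplying the equation by $U'$ and integrating from $+\infty$ we get
$$U'U'''-\tfrac12(U'')^2=\tfrac32e^{4U}.$$
We lower the order in the classical way (see e.g. \cite{PT}), taking $x=U\in\R$ as the independent variable and $p=-U'>0$ as the unknown. Since $U''=pp_x$ and $U'''=-p(pp_x)_x$, we have
$$p^3p_{xx}+\tfrac12p^2p_x^2=\tfrac32e^{4x},\qquad\text{that is}\qquad(p^{3/2})_{xx}=\tfrac94e^{4x}p^{-5/2}.$$
Hence $z:=(e^{-x}p)^{3/2}>0$ solves
$$z_{xx}+3z_x+\tfrac94\big(z-z^{-5/3}\big)=0.$$
The energy $\frac12z_x^2+\frac98z^2+\frac{27}8z^{-2/3}$ has derivative $-3z_x^2$, and its sublevel sets are compact in the half-plane $\{z>0\}$. The only equilibrium is $z=1$, so LaSalle's invariance principle gives $z\to1$ as $x\to+\infty$.

In the variable $t$ this means that $(e^{-U})'=z^{2/3}\to1$ as $t\downarrow t_0$, while $e^{-U}\to0$. Therefore $t_0$ is finite and $e^{-U(t)}/(t-t_0)\to1$. After a translation we may take $t_0=0$. Then $U(t)+\log t\to0$ as $t\to0$, and $U(t)+t$ has a finite limit at infinity.

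For $t\ge1$ estimate \eqref{Uder} follows from the decay of the derivatives of $\rho$. For $0<r\le1$ the functions $U_r(t):=U(rt)+\log r$ solve the same equation as $U$ and are uniformly bounded on $[\frac12,2]$. So are their fourth derivatives. By interpolation and by differentiating the equation, the same holds for their derivatives of any fixed order. Evaluating at $t=1$ gives $r^i|U^{(i)}(r)|\le C_i$, which completes the proof of \eqref{Uder}.
\hfill$\square$

\end{document}
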